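\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Vor}{Vor}
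\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{On the Andreanov--Kallus conjectures for periodic sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For sphere packings of $\Rr^d$ with $m$ spheres in a period cell, we prove (1) that the Ryshkov-like polyhedron has finitely many faces up to symmetry, (2) a necessary and sufficient condition for local optimality in terms of perfection and eutaxy, and (3) that the local optima form finitely many families up to symmetry. The finiteness statements come with explicit bounds. This settles the conjectures of Andreanov and Kallus for all $d$ and $m$. In particular, only finitely many lattices are period lattices of local optima, and they are algebraic and computable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The local theory of lattice sphere packings goes back to Voronoi \cite{Vor08}. He characterized the locally densest lattices, proved that there are finitely many in each dimension, and gave an algorithm that lists them. The algorithm has now been run up to dimension $9$ \cite{DvW25}. Lattices are not expected to give the densest packings in general, whereas periodic packings come arbitrarily close to the optimal density. Andreanov and Kallus \cite{AK20} proposed an extension of Voronoi's theory to periodic packings, and left its basic structural statements as conjectures.

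Fix integers $d,m\geq 1$. Let $e_1,\ldots,e_{m-1}$ be the standard basis of $\Zz^{m-1}$, put $e_0=0$, and set
\[
\cM=\{(n,e_i-e_j)\mid n\in\Zz^d,\ 0\leq i,j\leq m-1\}\setminus\{0\}.
\]
The \emph{Ryshkov-like polyhedron} $\cR$ is the set of quadratic forms $J$ on $\Rr^{d+m-1}$ with $J(k)\geq 1$ for all $k\in\cM$. A periodic set $\bigcup_{i=0}^{m-1}(A\Zz^d+b_i)$ with $b_0=0$ is recorded by the form $J(n,l)=|An+\sum_i l_ib_i|^2$. In this way, the $m$-periodic packings by balls of diameter $1$ correspond to the set $\cR_0\subset\cR$ of forms of rank $d$. If $Q$ is the restriction of $J$ to $\Rr^d$, then the density is a constant multiple of $(\det Q)^{-1/2}$. A \emph{local optimum} is a local minimum of $\det Q$ on $\cR_0$. Let $\Gamma$ be the group generated by changes of the lattice basis, changes of the coset representatives, and permutations of the cosets.

\begin{conjecture}[{\cite[\S 2.4, \S 2.6]{AK20}}]\label{conj: AK}
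\leavevmode
\begin{enumerate}
\item The polyhedron $\cR$ has finitely many faces modulo $\Gamma$.
\item Every local optimum is algebraically extreme or fluid.
\end{enumerate}
\end{conjecture}

Here a packing is algebraically extreme if it is a strict optimum of the linearized problem. It is fluid if its cosets can slide through local optima while the lattice stays fixed (see Definition \ref{def: AK}). Andreanov and Kallus also conjecture that there are finitely many inequivalent local optima. Their own fluid examples show that this has to be understood up to sliding.

For $m=1$, Conjecture \ref{conj: AK} is Voronoi's theory. For $m=2$, the second part is proved in \cite{AK20}, and the first part is verified there by computer for $d=3,4,5$. We prove the first part in general, with a bound in terms of
\[
\nu=\binom{d+1}{2}+d(m-1),
\]
the number of parameters of an $m$-periodic set.

\begin{theorem}\label{thm: faces}
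Modulo $\Gamma$, the polyhedron $\cR$ has at most $(d+m)^{8\nu}$ vertices and at most $2^{\binom m2}(d+m)^{8\nu}$ nonempty faces.
\end{theorem}

As explained in \cite[\S 3.4]{AK20}, it follows that the vertex enumeration in their generalized Voronoi algorithm always halts. For every fixed $m$, the bounds are $e^{O(d^2\log d)}$. For $m=1$, this is the order of van Woerden's bound on the number of perfect forms \cite{vW20}; see also \cite{Mos26} for weakly eutactic forms.

We turn to local optima. Sch\"urmann \cite{Sch10} defined perfection and eutaxy for periodic packings, and showed that together they imply local optimality. The converse fails because of fluid packings. It becomes true if the cosets are grouped into blocks and the contacts between different blocks are ignored. The resulting notions of $\cP$-perfection and $\cP$-eutaxy, for a partition $\cP$, are given in Definition \ref{def: perfect}.

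\begin{theorem}\label{thm: criterion}
A packing $J\in\cR_0$ is a local optimum if and only if it is $\cP$-perfect and $\cP$-eutactic for some partition $\cP$ of its $m$ cosets.
\end{theorem}

The method of proof also gives the second part of the conjecture.

\begin{corollary}\label{cor: dichotomy}
Every local optimum is either algebraically extreme or fluid, and not both. It is algebraically extreme if and only if it is $\cP$-perfect and $\cP$-eutactic for the partition $\cP$ with one block.
\end{corollary}

Suppose that $J$ is $\cP$-perfect and $\cP$-eutactic. The \emph{family} $\cF(J,\cP)\subset\cR_0$ consists of all packings obtained from $J$ by keeping the lattice and translating the blocks of $\cP$ independently. Our next result is the conjectured finiteness of local optima.

\begin{theorem}\label{thm: families}
Every member of a family is a local optimum. There are at most $(d+m)^{11\nu}$ families whose $\Gamma$-translates contain all local optima.
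\end{theorem}

The closest earlier result is due to Connelly, Shen and Smith \cite[Theorem 7.2]{CSS14}, who proved that there are finitely many strictly jammed packings for given $d$ and $m$. Theorem \ref{thm: families} is quantitative, and it covers the local optima that are not jammed. It has the following consequences. Let $\phi_{d,m}$ be the largest density of an $m$-periodic packing of $\Rr^d$.

\begin{corollary}\label{cor: applications}
\leavevmode
\begin{enumerate}
\item Up to isometry, at most $(d+m)^{11\nu}$ lattices are period lattices of local optima. Each has a Gram matrix defined over a number field of degree at most $3^\nu$.
\item The space of local optima modulo $\Gamma$ is compact and has finitely many connected components.
\item There is an algorithm which, given $d$ and $m$, lists finitely many families containing all local optima up to $\Gamma$, and computes $\phi_{d,m}$ exactly.
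\end{enumerate}
\end{corollary}

The bounds are too large for direct computation, and we do not determine any new value of $\phi_{d,m}$.

Let us outline the argument. The map $J\mapsto Q$ sends $\cR$ onto the classical Ryshkov polyhedron, where Voronoi's finiteness theorem is available. Its fibers are unbounded, but the changes of coset representatives act on them by a lattice of translations. We reduce first on the base and then along the fibers. This order of reduction appears as a computational device in \cite[\S 3.3]{AK20}. Tiling the fibers by translations is also the technique by which Kawamata \cite{Kaw97} and Li \cite{Li23} lift finiteness statements for cones of divisors from the generic fiber of a fibration. Two points need attention.

(1) A vertex of $\cR$ need not lie over a vertex of the Ryshkov polyhedron (Example \ref{ex: square}), so the reduction has to be uniform in $Q$. We use a basis adapted to the whole Voronoi cell of $Q$, provided by Hunkenschr\"oder, Reuland and Schymura \cite{HRS20}. As in \cite{vW20}, the count then comes from minimal vectors with small coordinates. We encode each face by one small integer matrix.

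(2) The rank condition is not linear, so local optima need not be vertices. We use Connelly's observation that a linear motion lengthens all contacts to second order (see \cite{Con08,CD14}). The same expansion shows that a set of contacts supports at most one eutactic lattice. This allows us to count local optima by integer matrices as well.

Section \ref{sec: preliminaries} fixes the notation. Section \ref{sec: Voronoi} contains the reduction, whose outcome is Proposition \ref{prop: reduction}. Section \ref{sec: faces} proves Theorem \ref{thm: faces}. Section \ref{sec: motions} studies motions of packings and proves Theorem \ref{thm: criterion} and Corollary \ref{cor: dichotomy}. Section \ref{sec: applications} combines the two parts to obtain Theorem \ref{thm: families} and Corollary \ref{cor: applications}.

\section{Preliminaries}\label{sec: preliminaries}

We identify quadratic forms with symmetric matrices. Let $\cS$ be the space of quadratic forms on $\Rr^{d+m-1}$, with the inner product $\langle G,J\rangle=\tr(GJ)$. Thus $J(k)=\langle kk^T,J\rangle$, and
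\[
N:=\dim\cS=\binom{d+m}{2}=\nu+\binom m2 .
\]
An element of $\cM$ is written $k=(n,l)$, with $n\in\Zz^d$ and $l=e_i-e_j$.

\subsection{The Ryshkov-like polyhedron}

Write
\[
J=\begin{pmatrix}Q&R^T\\ R&S\end{pmatrix},
\]
where $Q$ has size $d\times d$. If $J\in\cR$, then $Q\geq1$ on $\Zz^d\setminus\{0\}$. Hence $Q$ is positive semidefinite, and it is positive definite by Minkowski's convex body theorem. Whenever $Q>0$, completing the square gives
\begin{equation}\label{eq: square}
J(n,e_i-e_j)=Q(n+t_i-t_j)+\sigma_{ij},
\end{equation}
where $t_i=Q^{-1}R^Te_i$ and $\sigma_{ij}$ is the value of the form $S-RQ^{-1}R^T$ at $e_i-e_j$. The matrices
\[
L_{ij}=(e_i-e_j)(e_i-e_j)^T,\qquad 0\leq i<j\leq m-1,
\]
are a basis of the symmetric matrices of size $m-1$. Therefore $Q$, the vectors $t_1,\ldots,t_{m-1}$ and the numbers $\sigma_{ij}$ with $i<j$ are independent coordinates on $\{Q>0\}\subset\cS$. The form $J$ has rank $d$ exactly when all $\sigma_{ij}$ vanish.

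The group $\Gamma$ consists of the matrices
\[
T=\begin{pmatrix}U&V\\0&W\end{pmatrix},
\]
where $U\in\GL_d(\Zz)$, $V$ is an integer matrix, and $W(e_i-e_j)=e_{\pi(i)}-e_{\pi(j)}$ for a permutation $\pi$ of $\{0,\ldots,m-1\}$. It acts by $J\mapsto J\circ T$, and preserves $\cR$, $\cR_0$ and $\det Q$. Let $\Gamma_0$ be the subgroup defined by $W=1$. By \eqref{eq: square}, an element of $\Gamma_0$ acts by
\begin{equation}\label{eq: action}
Q\mapsto Q\circ U,\qquad t_i\mapsto U^{-1}(t_i+Ve_i),\qquad \sigma_{ij}\mapsto\sigma_{ij}.
\end{equation}

For $J\in\cR$, let $\Min J=\{k\in\cM\mid J(k)=1\}$. When $J\in\cR_0$, we call the elements of $\Min J$ \emph{contacts}. For $B\subset\cM$, set
\[
F(B)=\{J\in\cR\mid J(k)=1\text{ for all }k\in B\}.
\]
This is a face of the convex set $\cR$, possibly empty. The next lemma is a form of the local finiteness proved in \cite[Theorem 1]{AK20}.

\begin{lemma}\label{le: local}
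Let $J\in\cR$.
\begin{enumerate}
\item The set $\Min J$ is finite. For all $J'\in\cS$ in some neighborhood of $J$, we have $J'>1$ on $\cM\setminus\Min J$.
\item The smallest face of $\cR$ containing $J$ is $F(\Min J)$.
\item If $J$ is a vertex, then the matrices $kk^T$, $k\in\Min J$, span $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a small compact neighborhood of $J$, the block $Q'$ is uniformly positive definite, and the $t'_i$ and $\sigma'_{ij}$ are bounded. By \eqref{eq: square}, there is a finite subset of $\cM$ outside which $J'>1$ for all $J'$ in this neighborhood. Continuity handles the remaining vectors, and (1) follows.

If $J'\in F(\Min J)$, then $J+\epsilon(J-J')\in\cR$ for small $\epsilon>0$ by (1). So every face containing $J$ contains $J'$, which gives (2). If $\dot J\neq0$ vanishes on $\Min J$, then $J\pm\epsilon\dot J\in\cR$ for small $\epsilon$, and $J$ is not a vertex. This gives (3).
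\end{proof}

\subsection{Local optima}

Let $\cX$ be the manifold of forms of rank $d$ with $Q>0$. It has coordinates $(Q,t_1,\ldots,t_{m-1})$ and dimension $\nu$, and $\cR_0=\cR\cap\cX$.

\begin{definition}[{\cite[Definitions 1 and 2]{AK20}}]\label{def: AK}
Let $J\in\cR_0$.
\begin{enumerate}
\item $J$ is \emph{algebraically extreme} if every nonzero tangent vector $\dot J$ to $\cX$ at $J$ with $\dot J\geq0$ on $\Min J$ satisfies $\tr(Q^{-1}\dot Q)>0$.
\item $J$ is \emph{fluid} if there is a nonconstant path of local optima $J(s)$, $0\leq s\leq1$, with $J(0)=J$, along which $Q$ is constant and $R$ is an affine function of $s$.
\end{enumerate}
\end{definition}

We need two standard facts about linear forms $f_1,\ldots,f_s$ on a real vector space of dimension $r$ (see \cite[Chapter 7]{Sch86}). \emph{Stiemke's lemma}: if all $f_a$ vanish on the cone $\{f_1\geq0,\ldots,f_s\geq0\}$, then $\sum_a\omega_af_a=0$ for some $\omega_1,\ldots,\omega_s>0$. \emph{Carath\'eodory's theorem}: a nonnegative combination of the $f_a$ is a nonnegative combination of at most $r$ of them.

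\section{Geometry of Voronoi cells}\label{sec: Voronoi}

Let $\Lambda$ be a lattice of full rank in a Euclidean space of dimension $d$, with dual lattice $\Lambda^*$. Its Voronoi cell is
\[
\Vor(\Lambda)=\{x\mid |x|\leq|x-z|\text{ for all }z\in\Lambda\}.
\]
The covering radius $\mu(\Lambda)$ is the maximum of $|x|$ on $\Vor(\Lambda)$. For a positive definite form $Q$, we write $\Vor(Q)\subset\Rr^d$ for the Voronoi cell of $\Zz^d$ with respect to $Q$.

\begin{theorem}[{\cite[Theorem 2.2]{Ban93}}]\label{thm: Ban}
A shortest nonzero vector $y\in\Lambda^*$ satisfies $\mu(\Lambda)\,|y|\leq d/2$.
\end{theorem}

The following is the content of the proof of \cite[Theorem 2.4]{HRS20}. We include the argument because we need the statement for the whole cell.

\begin{lemma}[\cite{HRS20}]\label{le: basis}
There is a basis $y_1,\ldots,y_d$ of $\Lambda^*$ such that $|\langle x,y_a\rangle|\leq d^2/2$ for all $x\in\Vor(\Lambda)$ and all $a$.
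\end{lemma}

\begin{proof}
Let $y_d$ be a shortest nonzero vector of $\Lambda^*$. By Theorem \ref{thm: Ban}, $|\langle x,y_d\rangle|\leq d/2$ on $\Vor(\Lambda)$. This settles the case $d=1$.

For $d>1$, let $p$ be the orthogonal projection onto $y_d^\perp$, and let $\Lambda'=\Lambda\cap y_d^\perp$. Then $p$ maps $\Lambda^*$ onto the dual of $\Lambda'$, with kernel $\Zz y_d$. For $x\in\Vor(\Lambda)$ and $z\in\Lambda'$, we have $2\langle p(x),z\rangle=2\langle x,z\rangle\leq|z|^2$. Hence $p(x)\in\Vor(\Lambda')$. Take a basis $y'_1,\ldots,y'_{d-1}$ for the dual of $\Lambda'$ by induction, and lift it to vectors $y_a=y'_a+\theta_ay_d\in\Lambda^*$ with $|\theta_a|\leq1/2$. Then $y_1,\ldots,y_d$ is a basis of $\Lambda^*$, and for $a<d$ and $x\in\Vor(\Lambda)$,
\[
|\langle x,y_a\rangle|\leq\frac{(d-1)^2}{2}+\frac d4\leq\frac{d^2}{2}.\qedhere
\]
\end{proof}

\begin{definition}
Let $\cM_{\red}=\{(n,l)\in\cM\mid\|n\|_\infty\leq d^2\}$. A form $J\in\cR$ is \emph{reduced} if $\Min J\subset\cM_{\red}$.
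\end{definition}

\begin{proposition}\label{prop: reduction}
For every $J\in\cR$, there is $T\in\Gamma_0$ such that $J\circ T$ is reduced.
\end{proposition}

\begin{proof}
We use \eqref{eq: action}. By Lemma \ref{le: basis}, after acting with a suitable $U$, we may assume that
\[
\Vor(Q)\subset[-d^2/2,\,d^2/2]^d .
\]
The elements with $U=1$ fix $Q$, and translate $t_1,\ldots,t_{m-1}$ by arbitrary and independent integer vectors. So we may also assume that $t_i\in[-1/2,1/2]^d$ for all $i$.

Let $k=(n,e_i-e_j)\in\Min J$. Suppose first that $i\neq j$. Since $J(n',e_i-e_j)\geq1=J(k)$ for all $n'\in\Zz^d$, formula \eqref{eq: square} shows that $n+t_i-t_j\in\Vor(Q)$. Hence $\|n\|_\infty\leq d^2/2+1$. As $n$ is integral, this implies $\|n\|_\infty\leq d^2$.

Suppose that $i=j$, so that $Q(n)=1$. Then $n\notin2\Zz^d$, because $Q\geq1$ on nonzero integer vectors. Thus for every $z\in\Zz^d$,
\[
Q(n/2-z)=\tfrac14Q(n-2z)\geq\tfrac14=Q(n/2).
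\]
So $n/2\in\Vor(Q)$, and again $\|n\|_\infty\leq d^2$.
\end{proof}

\section{Finiteness of faces}\label{sec: faces}

For a finite set $B\subset\cM$, define the integer matrix
\[
G_B=\sum_{k\in B}kk^T .
\]
For $i<j$, let $c_{ij}(B)$ be the number of $(n,l)\in B$ with $l=\pm(e_i-e_j)$. Let $E(B)$ be the set of pairs $ij$ with $c_{ij}(B)>0$, viewed as a graph on $\{0,\ldots,m-1\}$.

\begin{lemma}\label{le: code}
Let $B,B'\subset\cM$ be finite.
\begin{enumerate}
\item If $G_B=G_{B'}$, and $F(B)$ and $F(B')$ are nonempty, then $F(B)=F(B')$.
\item The matrix $G_B$ determines the numbers $c_{ij}(B)$. It is determined by these numbers together with $\nu$ of its entries. If $B\subset\cM_{\red}$, then these entries have absolute value at most $|B|\,d^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\in\cR$, we have $\langle G_B,J\rangle=\sum_{k\in B}J(k)\geq|B|$, with equality exactly when $J\in F(B)$. So a nonempty $F(B)$ is the set of minimizers of $\langle G_B,\cdot\rangle$ on $\cR$. This proves (1).

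The lower right block of $G_B$ is $\sum_{i<j}c_{ij}(B)L_{ij}$, and the $L_{ij}$ are a basis. Outside this block, there are $\nu$ entries on or above the diagonal. Each is a sum of $|B|$ products of two coordinates of a vector of $B$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: faces}]
We count orbits under $\Gamma_0$, which is enough. The proof has three steps.

Step 1. We attach a set $B\subset\cM_{\red}$ to each orbit.

Let $F$ be a nonempty face, and let $J$ be a point of its relative interior. By Lemma \ref{le: local} (2), $F=F(\Min J)$. By Proposition \ref{prop: reduction}, after moving $F$ by $\Gamma_0$, we may assume that $J$ is reduced. Choose $B\subset\Min J$ such that the matrices $kk^T$, $k\in B$, are a basis of the span of $\{kk^T\mid k\in\Min J\}$. If $J'\in F(B)$, then $J'-J$ vanishes on $B$, hence on $\Min J$. Therefore $F=F(B)$. By Lemma \ref{le: code} (1), the face $F$ is determined by $G_B$.

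Step 2. We count the matrices $G_B$ from Step 1 with a given graph $E=E(B)$.

The matrices $kk^T$, $k\in B$, are linearly independent, and their lower right blocks lie in the span of the $L_{ij}$ with $ij\in E$. Hence $|B|\leq\nu+|E|\leq N$, and
\[
\sum_{ij\in E}\bigl(c_{ij}(B)-1\bigr)\leq\nu .
\]
The summands are nonnegative integers. Any such vector of summands arises by choosing, $\nu$ times, either an element of $E$ or nothing. So there are at most $(|E|+1)^\nu\leq(d+m)^{2\nu}$ possibilities for the numbers $c_{ij}(B)$.

Each of the $\nu$ entries in Lemma \ref{le: code} (2) takes at most
\[
2Nd^4+1\leq(d+m)^2d^4+1\leq(d+m)^6
\]
values. Thus there are at most $(d+m)^{8\nu}$ matrices $G_B$ with the given graph.

Step 3. We count the graphs.

There are $2^{\binom m2}$ graphs, which gives the bound for faces. If $F$ is a vertex, then the matrices $kk^T$, $k\in B$, span $\cS$ by Lemma \ref{le: local} (3). Their lower right blocks then span all symmetric matrices of size $m-1$, so $E$ is the complete graph. This gives the bound for vertices.
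\end{proof}

\begin{remark}
The factor $2^{\binom m2}$ is essentially needed. Fix $Q$ with $Q\geq 1$ on $\Zz^d\setminus\{0\}$, vectors $t_i$, and a graph $E$. Put $\sigma_{ij}=1-\min_nQ(n+t_i-t_j)$ for $ij\in E$, and take a larger value for the other pairs. The resulting $J\in\cR$ has $E(\Min J)=E$. So there are at least $2^{\binom m2}/m!$ faces modulo $\Gamma$. For fixed $d$, the binary logarithm of their number is therefore $m^2/2+O(m\log m)$.
\end{remark}

\begin{example}\label{ex: square}
Let $d=m=2$ and
\[
J=\begin{pmatrix}1&0&1/2\\0&1&1/2\\1/2&1/2&1\end{pmatrix}.
\]
This form is positive definite and integer valued, so $J\in\cR$. It takes the value $1$ at $(1,0,0)$, $(0,1,0)$ and the four vectors $(-a,-b,1)$ with $a,b\in\{0,1\}$. These six conditions determine $J$, so $J$ is a vertex. It lies over the form of the square lattice, which is not perfect.
\end{example}

\section{Motions of periodic packings}\label{sec: motions}

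Fix $J\in\cR_0$. Choose $A$ with $Q=A^TA$, and put $b_i=At_i$. For $k=(n,l)$, let
\[
v_k=An+\sum_il_ib_i\in\Rr^d,
\]
so that $J(k)=|v_k|^2$.

A \emph{motion} is a pair $\xi=(X,u)$, where $X$ is a symmetric $d\times d$ matrix and $u:\Rr^{m-1}\to\Rr^d$ is linear. We write $u_i=u(e_i)$, so $u_0=0$. The motions form a vector space $\cT$ of dimension $\nu$. Set
\[
\xi(k)=Xv_k+u(l),\qquad g_k(\xi)=\langle v_k,\xi(k)\rangle,\qquad \tr\xi=\tr X .
\]
When $1+X>0$, define $J_\xi\in\cX$ by $J_\xi(k)=|v_k+\xi(k)|^2$. Its coordinates are
\begin{equation}\label{eq: chart}
Q_\xi=A^T(1+X)^2A,\qquad t_i(\xi)=t_i+A^{-1}(1+X)^{-1}u_i .
\end{equation}
A positive definite matrix has a unique positive definite square root. So $\xi\mapsto J_\xi$ is a diffeomorphism from $\{1+X>0\}$ onto $\cX$. In this chart, we have the exact formulas
\begin{equation}\label{eq: expansion}
J_\xi(k)=J(k)+2g_k(\xi)+|\xi(k)|^2,\qquad \det Q_\xi=\det(1+X)^2\det Q .
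\end{equation}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq: AMGM}
\text{if }\tr\xi\leq0,\text{ then }\det Q_\xi\leq\det Q,\text{ with equality only when }X=0 .
\end{equation}

Let $\cP$ be a partition of $\{0,\ldots,m-1\}$ into blocks. Let $\Min_\cP J$ be the set of contacts $(n,e_i-e_j)$ with $i$ and $j$ in the same block. It includes all contacts with $l=0$. Let
\[
\cT_\cP=\{(0,u)\in\cT\mid u_i=u_j\text{ whenever }i,j\text{ are in the same block}\}
\]
be the space of translations of the blocks.

\begin{definition}\label{def: perfect}
The packing $J$ is \emph{$\cP$-perfect} if the common kernel of the linear forms $g_k$, $k\in\Min_\cP J$, is $\cT_\cP$. It is \emph{$\cP$-eutactic} if
\[
\tr=\sum_{k\in\Min_\cP J}\omega_kg_k\quad\text{on }\cT,\qquad\text{with all }\omega_k>0 .
\]
In this notation, the family of a $\cP$-perfect and $\cP$-eutactic packing is
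\[
\cF(J,\cP)=\{J_\xi\mid\xi\in\cT_\cP\}\cap\cR_0 .
\]
\end{definition}

These notions do not depend on the choice of $A$. The eutaxy equation says that $\sum\omega_kv_kv_k^T=1$ and $\sum\omega_kv_kl^T=0$; the second condition is the balance of forces on each coset. For $m=1$, we recover Voronoi's notions. For the partition with one block, we recover those of \cite{Sch10}.

If $\xi\in\cT_\cP$, then $\xi(n,e_i-e_j)=0$ whenever $i$ and $j$ are in the same block. This gives the following observation.

\begin{lemma}\label{le: sliding}
Let $\xi=(0,u)\in\cT_\cP$ with $J_\xi\in\cR_0$, and represent $J_\xi$ by $A$ and the vectors $b_i+u_i$. Then $\Min_\cP J_\xi=\Min_\cP J$, and for $k$ in this set the linear forms $g_k$ of $J_\xi$ and $J$ agree. \qed
\end{lemma}

Consider the cone
\[
\cC_\cP=\{\xi\in\cT\mid\tr\xi\leq0,\ g_k(\xi)\geq0\text{ for all }k\in\Min\nolimits_\cP J\}.
\]
It contains $\cT_\cP$.

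\begin{lemma}\label{le: cone}
$J$ is $\cP$-perfect and $\cP$-eutactic if and only if $\cC_\cP=\cT_\cP$.
\end{lemma}

\begin{proof}
Suppose that $J$ is $\cP$-perfect and $\cP$-eutactic. For $\xi\in\cC_\cP$, we have $0\geq\tr\xi=\sum\omega_kg_k(\xi)$, and all terms are nonnegative. So every $g_k(\xi)$ vanishes, and $\xi\in\cT_\cP$.

Conversely, suppose that $\cC_\cP=\cT_\cP$. The forms $-\tr$ and $g_k$, $k\in\Min_\cP J$, vanish on the cone where they are all nonnegative. Stiemke's lemma gives $\cP$-eutaxy. If all these $g_k$ vanish at $\xi$, then $\tr\xi=0$ by eutaxy, so $\xi\in\cC_\cP=\cT_\cP$. This is $\cP$-perfection.
\end{proof}

The next lemma is Connelly's unjamming argument \cite{Con08,CD14}, with the lattice allowed to vary.

\begin{lemma}\label{le: flex}
Let $J$ be a local optimum. Let $\xi=(X,u)$ satisfy $\tr\xi\leq0$ and $g_k(\xi)\geq0$ for all $k\in\Min J$. Then $X=0$. For all sufficiently small $s>0$, the form $J_{s\xi}$ is a local optimum, and
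\[
\Min J_{s\xi}=\{(n,l)\in\Min J\mid u(l)=0\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq: expansion}, $J_{s\xi}(k)\geq1+s^2|\xi(k)|^2$ for $k\in\Min J$ and $s\geq0$. By Lemma \ref{le: local} (1), the other inequalities stay strict for small $s$. Hence $J_{s\xi}\in\cR_0$.

Let $\Omega$ be an open neighborhood of $J$ in $\cR_0$ on which $J$ minimizes $\det Q$. For small $s$, we have $J_{s\xi}\in\Omega$, so \eqref{eq: AMGM} forces $X=0$. Then $J_{s\xi}$ has the same determinant as $J$. It also minimizes $\det Q$ on $\Omega$, and is therefore a local optimum. Finally, $\xi(k)=u(l)$, so a contact $k$ survives exactly when $u(l)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
By Lemma \ref{le: cone}, we have to show that $J$ is a local optimum if and only if $\cC_\cP=\cT_\cP$ for some $\cP$.

Step 1. Suppose that $\cC_\cP=\cT_\cP$. We claim that for all $\xi$ near $0$,
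\begin{equation}\label{eq: plateau}
J_\xi\in\cR_0\ \text{ and }\ \det Q_\xi\leq\det Q\quad\Longrightarrow\quad\xi\in\cT_\cP .
\end{equation}
Since $Q_\xi=Q$ for $\xi\in\cT_\cP$, the claim implies that $J$ is a local optimum.

Suppose that \eqref{eq: plateau} fails for a sequence $\xi_a\to0$. Choose a complement $\cT'$ to $\cT_\cP$ in $\cT$, and a norm on it. Write the $\cT'$-component of $\xi_a$ as $s_a\eta_a$, with $s_a>0$ and $\|\eta_a\|=1$. Then $s_a\to0$, and we may assume that $\eta_a\to\eta\in\cT'\setminus\{0\}$. The number $\det Q_\xi$ and the numbers $J_\xi(k)$, $k\in\Min_\cP J$, depend only on $\xi$ modulo $\cT_\cP$. Hence \eqref{eq: expansion} gives
\[
2s_ag_k(\eta_a)+O(s_a^2)\geq0\quad(k\in\Min\nolimits_\cP J),\qquad 2s_a\tr\eta_a+O(s_a^2)\leq0 .
\]
Dividing by $s_a$ and passing to the limit, we get $\eta\in\cC_\cP=\cT_\cP$. This contradicts $\eta\in\cT'\setminus\{0\}$.

Step 2. Suppose that $J$ is a local optimum. Call a partition $\cP$ \emph{attainable} if there is $\xi\in\cT_\cP$ such that $J_\xi$ is a local optimum and $\Min J_\xi=\Min_\cP J$. The partition with one block is attainable, with $\xi=0$. Choose an attainable $\cP$ with as many blocks as possible, together with such a $\xi$. We show that $\cC_\cP=\cT_\cP$.

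Let $\eta=(Y,w)\in\cC_\cP$. By Lemma \ref{le: sliding}, the motion $\eta$ satisfies the hypotheses of Lemma \ref{le: flex} at the local optimum $J_\xi$. So $Y=0$. Moreover, for small $s>0$, the form $J_{\xi+s\eta}$ is a local optimum with
\[
\Min J_{\xi+s\eta}=\{(n,l)\in\Min\nolimits_\cP J\mid w(l)=0\}.
\]
Let $\cP'$ be obtained by splitting each block of $\cP$ according to the values of $i\mapsto w_i$. Then $\xi+s\eta\in\cT_{\cP'}$, and the set above is $\Min_{\cP'}J$. So $\cP'$ is attainable. By the choice of $\cP$, we have $\cP'=\cP$. This means that $\eta\in\cT_\cP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: dichotomy}]
Let $J$ be a local optimum, and let $\cP$ have one block, so that $\cT_\cP=0$ and $\Min_\cP J=\Min J$. By \eqref{eq: chart} and \eqref{eq: expansion}, the tangent vector $\dot J$ corresponding to $\xi$ satisfies $\dot J(k)=2g_k(\xi)$ and $\tr(Q^{-1}\dot Q)=2\tr\xi$. Thus $J$ is algebraically extreme if and only if $\cC_\cP=0$. The second assertion follows from Lemma \ref{le: cone}.

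If $\cC_\cP=0$, then by \eqref{eq: plateau} no other packing near $J$ has the same $Q$. So $J$ is not fluid. Otherwise, take $0\neq\xi\in\cC_\cP$. By Lemma \ref{le: flex}, $\xi=(0,u)$, and $J_{s\xi}$ is a local optimum for all small $s\geq0$. Along this nonconstant path, $Q$ is constant and $R^Te_i=Q(t_i+sA^{-1}u_i)$ is affine in $s$. So $J$ is fluid.
\end{proof}

\begin{remark}
For $m=2$, there are two partitions. With one block, the packing is algebraically extreme. With two blocks, the criterion says that the lattice itself is perfect and eutactic. This is the alternative found in \cite{AK20}.
\end{remark}

\section{Finiteness of local optima, algebraicity, and computability}\label{sec: applications}

\subsection{Finiteness of local optima}

For lattices, a minimal class contains at most one weakly eutactic form \cite{BM96}. The following lemma is the periodic counterpart. It is also closely related to the uniqueness of standard realizations of crystal lattices \cite{KS01}.

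\begin{lemma}\label{le: uniqueness}
Let $J\in\cR_0$ and $B\subset\Min J$. Suppose that $\tr=\sum_{k\in B}\omega_kg_k$ with all $\omega_k>0$. Let $\xi=(X,u)$ be such that $1+X>0$ and $J_\xi=1$ on $B$. Then $\det Q_\xi\leq\det Q$. If equality holds, then $X=0$ and $u(l)=0$ for all $(n,l)\in B$.
\end{lemma}

\begin{proof}
By \eqref{eq: expansion},
\[
0=\sum_{k\in B}\omega_k\bigl(J_\xi(k)-J(k)\bigr)=2\tr\xi+\sum_{k\in B}\omega_k|\xi(k)|^2 .
\]
So $\tr\xi\leq0$, and \eqref{eq: AMGM} gives the inequality. If equality holds, then $X=0$. The displayed identity then gives $u(l)=\xi(k)=0$ for all $k\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: families}]
By Lemma \ref{le: sliding}, every member of $\cF(J,\cP)$ is $\cP$-perfect and $\cP$-eutactic. So it is a local optimum by Theorem \ref{thm: criterion}.

By Proposition \ref{prop: reduction}, it remains to cover the reduced local optima by at most $(d+m)^{11\nu}$ families.

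Step 1. We attach a small set of contacts to each reduced local optimum $J$.

Choose $\cP$ as in Theorem \ref{thm: criterion}. Choose $B_1\subset\Min_\cP J$ such that the forms $g_k$, $k\in B_1$, are a basis of the dual of $\cT/\cT_\cP$. This is possible by $\cP$-perfection, and $|B_1|\leq\nu$. By $\cP$-eutaxy, for small $\epsilon>0$ the form $\tr-\epsilon\sum_{k\in B_1}g_k$ is a nonnegative combination of the $g_k$, $k\in\Min_\cP J$. By Carath\'eodory's theorem, it is a positive combination of those indexed by a set $B_2$ with $|B_2|\leq\nu$. Put $B=B_1\cup B_2$. Then $B\subset\cM_{\red}$, $|B|\leq2\nu$, and
\[
\tr=\sum_{k\in B}\omega_kg_k\ \text{ with all }\omega_k>0,\qquad\bigcap_{k\in B}\ker g_k=\cT_\cP .
\]

Step 2. We show that two reduced local optima with the same matrix $G_B$ lie in a common family.

Let $(J,\cP,B)$ and $(J',\cP',B')$ be as in Step 1, with $G_B=G_{B'}$. By Lemma \ref{le: code} (1), $F(B)=F(B')$. Thus $J'=1$ on $B$, and $J=1$ on $B'$. Applying Lemma \ref{le: uniqueness} in both directions gives $\det Q'=\det Q$. Write $J'=J_\xi$ with $\xi=(X,u)$. By the equality case of the lemma, $X=0$ and $u(l)=0$ for all $(n,l)\in B$. So $g_k(\xi)=0$ for all $k\in B$, and $\xi\in\cT_\cP$. That is, $J'\in\cF(J,\cP)$.

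Step 3. We count the matrices $G_B$.

Since $\sum_{i<j}c_{ij}(B)\leq2\nu$, there are at most $\bigl(\binom m2+1\bigr)^{2\nu}\leq(d+m)^{4\nu}$ possibilities for the numbers $c_{ij}(B)$. Each of the $\nu$ entries in Lemma \ref{le: code} (2) takes at most
\[
4\nu d^4+1\leq2(d+m)^2d^4+1\leq(d+m)^7
\]
values. So there are at most $(d+m)^{11\nu}$ matrices. By Step 2, one family for each of them is enough.
\end{proof}

\subsection{Algebraicity and computability}

\begin{proof}[Proof of Corollary \ref{cor: applications}]
(1) The lattice is constant in a family, so the bound follows from Theorem \ref{thm: families}.

Let $J$ be a reduced local optimum, with $\cP$ and $B_1$ as in Step 1 above. Let $\rho(i)$ be the smallest element of the block of $i$, and put $\tau_i=t_i-t_{\rho(i)}$. Take as unknowns the entries of $Q$ and the coordinates of the $\tau_i$ with $i\neq\rho(i)$. There are $\dim\cT/\cT_\cP=|B_1|$ of them, and they satisfy the square system
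\begin{equation}\label{eq: system}
Q(n+\tau_i-\tau_j)=1,\qquad(n,e_i-e_j)\in B_1 .
\end{equation}
These equations have integer coefficients and degree at most $3$. By \eqref{eq: chart}, the differential of $\xi\mapsto(Q_\xi,\tau(\xi))$ at $0$ identifies $\cT/\cT_\cP$ with the space of unknowns. Under this identification, the differentials of the equations are the forms $2g_k$, $k\in B_1$. They are a basis, so our solution is nondegenerate. Hence it is an isolated complex solution and has algebraic coordinates. Its Galois conjugates are also nondegenerate solutions. By B\'ezout's theorem, there are at most $3^{|B_1|}\leq3^\nu$ of them. This bounds the degree of the field generated by the coordinates.

(2) A member of $\cF(J,\cP)$ is given by
\begin{equation}\label{eq: placement}
t_i=\tau_i+w_{\rho(i)},\qquad w_0=0,
\end{equation}
with one vector $w_\rho\in\Rr^d$ for each block. Modulo $\Gamma_0$, we may take all $w_\rho$ in $[0,1]^d$. On this compact set of parameters, only finitely many of the inequalities $Q(n+t_i-t_j)\geq1$ can fail. So the admissible parameters form a compact semialgebraic set, which has finitely many connected components. By Theorem \ref{thm: families}, the space of local optima modulo $\Gamma$ is a continuous image of a finite union of such sets.

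(3) We use the standard exact algorithms for real algebraic numbers and for systems of polynomial inequalities \cite{BPR06}. Run through all partitions $\cP$, and all sets $B_1\subset\cM_{\red}$ of size $\dim\cT/\cT_\cP$ whose elements join indices in the same block. For each of the finitely many choices, compute the nondegenerate real solutions of \eqref{eq: system} with $Q>0$.

For each solution, decide whether some parameters \eqref{eq: placement} in $[0,1]^d$ give a packing. By the proof of (2), this is a finite system of inequalities, and the relevant vectors $n$ can be bounded effectively from $Q$ and $\tau$. If there is such a packing $J$, compute $\Min_\cP J$ and test whether it is $\cP$-perfect and $\cP$-eutactic. This is a linear programming problem over the real algebraic numbers. If the test succeeds, output $\cF(J,\cP)$. By the proof of (1) and Lemma \ref{le: sliding}, every reduced local optimum belongs to a family in the output.

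Finally, the minimum of $\det Q$ on $\cR_0$ is attained. Indeed, by Mahler's compactness theorem and \eqref{eq: action}, the packings with bounded $\det Q$ lie in a compact subset of $\cR_0$ modulo $\Gamma_0$. A minimizer is a local optimum. So the minimum is the smallest value $D$ of $\det Q$ in the output, and $\phi_{d,m}=m\,2^{-d}\kappa_dD^{-1/2}$, where $\kappa_d$ is the volume of the unit ball.
\end{proof}

\begin{remark}
Suppose that the balls in the $i$-th coset have radius $r_i>0$. The packing conditions become $J(n,e_i-e_j)\geq(r_i+r_j)^2$ for $i\neq j$, and $Q(n)\geq4\max_ir_i^2$ for $n\neq0$. The proofs of Theorems \ref{thm: faces}, \ref{thm: criterion} and \ref{thm: families} use only that the lower bound on $J(n,l)$ is positive and depends on $\pm l$ alone. These three theorems therefore hold for any prescribed radii, with $\Gamma_0$ in place of $\Gamma$ and with the same bounds.
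\end{remark}

\begin{thebibliography}{DvW25}

\bibitem[AK20]{AK20} A.~Andreanov and Y.~Kallus, \emph{Locally optimal 2-periodic sphere packings}, Discrete Comput. Geom. \textbf{63} (2020), 182--208. Numbering as in arXiv:1704.08156.

\bibitem[Ban93]{Ban93} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem[BM96]{BM96} A.-M.~Berg\'e and J.~Martinet, \emph{Sur la classification des r\'eseaux eutactiques}, J. London Math. Soc. (2) \textbf{53} (1996), 417--432.

\bibitem[BPR06]{BPR06} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem[CD14]{CD14} R.~Connelly and W.~Dickinson, \emph{Periodic planar disc packings}, Philos. Trans. Roy. Soc. A \textbf{372} (2014).

\bibitem[Con08]{Con08} R.~Connelly, \emph{Rigidity of packings}, European J. Combin. \textbf{29} (2008), 1862--1871.

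\bibitem[CSS14]{CSS14} R.~Connelly, J.~D.~Shen and A.~D.~Smith, \emph{Ball packings with periodic constraints}, Discrete Comput. Geom. \textbf{52} (2014), 754--779. Numbering as in arXiv:1301.0664.

\bibitem[DvW25]{DvW25} M.~Dutour Sikiri\'c and W.~van Woerden, \emph{The lattice packing problem in dimension 9 by Voronoi's algorithm}, arXiv:2508.20719.

\bibitem[HRS20]{HRS20} C.~Hunkenschr\"oder, G.~Reuland and M.~Schymura, \emph{On compact representations of Voronoi cells of lattices}, Math. Program. \textbf{183} (2020), 337--358. Numbering as in arXiv:1811.08532.

\bibitem[Kaw97]{Kaw97} Y.~Kawamata, \emph{On the cone of divisors of Calabi-Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997), 665--687.

\bibitem[KS01]{KS01} M.~Kotani and T.~Sunada, \emph{Standard realizations of crystal lattices via harmonic maps}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1--20.

\bibitem[Li23]{Li23} Z.~Li, \emph{On the relative Morrison-Kawamata cone conjecture (II)}, arXiv preprint, 2023.

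\bibitem[Mos26]{Mos26} N.~Moshchevitin, \emph{On eutactic forms}, arXiv:2610.07375.

\bibitem[Sch86]{Sch86} A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem[Sch10]{Sch10} A.~Sch\"urmann, \emph{Perfect, strongly eutactic lattices are periodic extreme}, Adv. Math. \textbf{225} (2010), 2546--2564.

\bibitem[Vor08]{Vor08} G.~Voronoi, \emph{Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques. Premier m\'emoire}, J. Reine Angew. Math. \textbf{133} (1908), 97--178.

\bibitem[vW20]{vW20} W.~P.~J.~van Woerden, \emph{An upper bound on the number of perfect quadratic forms}, Adv. Math. \textbf{365} (2020), 107031.

\end{thebibliography}

\end{document}
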